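\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Sp}{{\mathcal S}}
\def\proof{\paragraph{Proof.}}

\title{Outer billiards satisfy a Poisson relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We attach to every plane oval an eigenvalue problem for a second order differential operator, and prove a Poisson relation between the spectra of the dilates of the oval and the area spectrum of its outer billiard. This answers a question of Tabachnikov.
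\end{abstract}

An {\it oval} is a closed convex $C^\infty$ plane curve $\gamma$ of positive curvature, oriented counterclockwise. The {\it outer billiard map} $T$ acts on its exterior: the segment from $x$ to $Tx$ is tangent to $\gamma$ at its midpoint and agrees with the orientation. A {\it closed trajectory with $n$ links} is a polygon $x,Tx,\dots,T^nx=x$, where $n$ need not be the least period. Its area is the positive number $\frac12\sum_j [T^jx,T^{j+1}x]$, the brackets denoting the determinant. Let $\Sp_n$ be the set of areas of closed trajectories with at most $n$ links. The union of the sets $\Sp_n$ is the {\it area spectrum} of $\gamma$. For the unit circle, it consists of the numbers $n\tan(\pi k/n)$ with $0<k<n/2$.

For ordinary billiards, the Poisson relation connects the lengths of closed trajectories with the eigenvalues of the Laplacian, see \cite{A-M,G-M,M-M,P-S}. Tabachnikov asked whether the area spectrum is likewise related to the spectrum of some differential operator (Problem 5 in his part of \cite{Pr}). The area spectrum has been studied by dynamical methods, see \cite{M-R-T,Ta}, but we know of no earlier result that links it to such an operator.

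We shall quantize Boyland's description of the outer billiard as a harmonic oscillator that hits a moving wall \cite{Boy}. Let $\T=\R/2\pi\Z$ and $e(\theta)=(\cos\theta,\sin\theta)$. A point $(\theta,p)$ of the cylinder $\T\times\R$ represents the line $x\cdot e(\theta)=p$. Let $h$ be the support function of $\gamma$, so that $\gamma(\theta)=he+h'e'$, and let $\rho=h+h''$ be the radius of curvature. The tangent lines of $\gamma$ form the curve $\Gamma=\{p=h(\theta)\}$. Put
$$
Q=-i\frac{\partial}{\partial\theta}-\frac12\frac{\partial^2}{\partial p^2}+\frac{p^2}{2},
\qquad \delta_\Gamma=\delta(p-h(\theta)).
$$
We call $\sigma\in\C$ an {\it eigenvalue of $\gamma$} if the equation
\begin{equation} \label{eig}
Q\psi=\sigma\rho^{1/3}\psi\,\delta_\Gamma
\end{equation}
holds, in the sense of distributions, for a nonzero bounded continuous function $\psi$ on the cylinder. This is a problem of Steklov type: $Q\psi=0$ on both sides of $\Gamma$, and $\partial\psi/\partial p$ jumps across $\Gamma$ by $-2\sigma\rho^{1/3}\psi$.

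As in semiclassical trace formulas, the large parameter is the size of the table. Let $\sigma_j(\lambda)$ be the eigenvalues of the dilated oval $\sqrt\lambda\,\gamma$, counted with multiplicity. For $n\ge3$, set
$$
\zeta_n(\lambda)=\sum_j\sigma_j(\lambda)^{-n},\qquad
W_n(t)=\int_0^\infty e^{it\lambda}\zeta_n(\lambda)\,d\lambda .
$$
The distributions $W_n$ play the role of the wave trace. They involve the whole family of dilates, and we do not claim that the eigenvalues of (\ref{eig}) for one value of $\lambda$ suffice. Corollary \ref{single} below replaces the family by one problem in three variables.

\begin{theorem} \label{main}
The eigenvalues of an oval are real, form a discrete set, and are invariant under area preserving affine maps. For $n\ge3$, the series $\zeta_n$ converges absolutely and $W_n$ is a tempered distribution. Moreover:

{\rm (i)} the singular support of $W_n$ is contained in $\{0\}\cup\Sp_n\cup(-\Sp_n)$;

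{\rm (ii)} the least positive singular point of $W_n$ is $A_n$, the minimal area of a convex $n$-gon circumscribed about $\gamma$;

{\rm (iii)} for a $C^\infty$-residual set of ovals, $W_n$ is singular at the area of every closed trajectory with $n$ links. For such ovals, the area spectrum is exactly the set of positive singular points of $W_3,W_4,\dots$
\end{theorem}

\proof
We begin with the area of a circumscribed polygon. For $\alpha,\beta\in\T$ with $\tau=\beta-\alpha\ne0,\pi$, let $P=P(\alpha,\beta)$ be the intersection point of the tangent lines at $\gamma(\alpha)$ and $\gamma(\beta)$. Then
\begin{equation} \label{coord}
P\cdot e'(\alpha)=\frac{h(\beta)-h(\alpha)\cos\tau}{\sin\tau},\qquad
P\cdot e'(\beta)=\frac{h(\beta)\cos\tau-h(\alpha)}{\sin\tau}.
\end{equation}
Define the antisymmetric function
\begin{align*}
S(\alpha,\beta)&=\frac{2h(\alpha)h(\beta)-(h(\alpha)^2+h(\beta)^2)\cos\tau}{2\sin\tau}\\
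&=\frac{(h(\alpha)+h(\beta))^2}{4}\tan\frac\tau2-\frac{(h(\beta)-h(\alpha))^2}{4}\cot\frac\tau2 .
\end{align*}
Both $P$ and $S$ extend smoothly to $\tau=0$, where $P=\gamma(\alpha)$ and $S=0$. For $\tau=\pi+\eta$ with $\eta$ small,
\begin{equation} \label{pole}
|P|^2=\frac{(h(\alpha)+h(\beta))^2}{\eta^2}+O(1),\qquad
S=-\frac{(h(\alpha)+h(\beta))^2}{2\eta}+O(\eta).
\end{equation}
Here $h(\alpha)+h(\beta)$ is close to a width of $\gamma$, and so is bounded away from zero.

Given $\theta=(\theta_1,\dots,\theta_n)\in\T^n$, with cyclic indices, put
$$
\tau_j=\theta_{j+1}-\theta_j,\qquad P_j=P(\theta_j,\theta_{j+1}),\qquad L_j=(P_j-P_{j-1})\cdot e'(\theta_j).
$$
By (\ref{coord}), the function
$$
\A(\theta)=\sum_jS(\theta_j,\theta_{j+1})=\frac12\sum_jh(\theta_j)L_j=\frac12\sum_j[P_{j-1},P_j]
$$
is the signed area of the polygon $P_1\dots P_n$. In particular, it does not depend on the origin. Differentiation gives
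$$
2\frac{\partial S}{\partial\alpha}=-|P-\gamma(\alpha)|^2-(h^2-h'^2)(\alpha),\qquad
2\frac{\partial S}{\partial\beta}=|P-\gamma(\beta)|^2+(h^2-h'^2)(\beta),
$$
and therefore
\begin{equation} \label{grad}
2\frac{\partial\A}{\partial\theta_j}=|P_{j-1}-\gamma(\theta_j)|^2-|P_j-\gamma(\theta_j)|^2 .
\end{equation}
Let $U\subset\T^n$ be the set where all $\sin\tau_j\neq0$, and let $U_+$ be the set where all $\sin\tau_j>0$. Listing its tangency points, we regard a closed trajectory with $n$ links as a point of $U_+$. Finally, put
$$
g(\tau)=\frac{\exp\left(\frac{i\pi}{4}\,{\rm sgn}\sin\tau\right)}{\sqrt{8\pi|\sin\tau|}},\qquad
a(\theta)=\prod_j\rho(\theta_j)^{1/3}g(\tau_j).
$$
Since $g\in L^{3/2}(\T)$, a convolution of three or more copies of $|g|$ is bounded, by Young's inequality. Hence $a$ is integrable for $n\ge3$.

The first step is a reduction to $\Gamma$, in the spirit of the boundary integral method for ordinary billiards \cite{B-B,Bog,Ze}.

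\begin{proposition} \label{trace}
The eigenvalues are real and nonzero, and they are invariant under area preserving affine maps. For $n\ge3$, the series $\zeta_n$ converges absolutely, and
\begin{equation} \label{tr}
\zeta_n(\lambda)=\lambda^{n/6}\int_Ue^{-i\lambda\A(\theta)}a(\theta)\,d\theta .
\end{equation}
\end{proposition}

\proof
The product of $e^{im\theta}$ and the $k$th Hermite function of $p$ is an eigenfunction of $Q$ with eigenvalue $m+k+\frac12$. Hence $Q$ is invertible on Schwartz functions and on tempered distributions on the cylinder, and
$$
Q^{-1}=\frac i2\int_0^{2\pi}e^{-i\tau Q}\,d\tau .
$$
The operator $e^{-i\tau Q}$ is the shift by $\tau$ in $\theta$, composed with the propagator of the harmonic oscillator. By Mehler's formula, this propagator has the kernel
$$
\frac{c(\tau)}{\sqrt{2\pi|\sin\tau|}}\,e^{i\Phi(\tau,p,q)},\qquad
\Phi(\tau,p,q)=\frac{(p^2+q^2)\cos\tau-2pq}{2\sin\tau},
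$$
where $c=e^{-i\pi/4}$ on $(0,\pi)$ and $c=e^{-3i\pi/4}$ on $(\pi,2\pi)$. Pairing with a Schwartz function and using Fubini's theorem, we obtain, for $f\in L^\infty(\T)$,
\begin{equation} \label{green}
Q^{-1}(f\delta_\Gamma)(\beta,p)=\int_\T g(\beta-\alpha)\,e^{i\Phi(\beta-\alpha,p,h(\alpha))}f(\alpha)\,d\alpha .
\end{equation}
This function is bounded and continuous because $g$ is integrable.

Let $B$ be the operator on $L^2(\T)$ with the Hermitian kernel
$$
B(\beta,\alpha)=\rho(\beta)^{1/6}\,g(\beta-\alpha)\,e^{-iS(\alpha,\beta)}\,\rho(\alpha)^{1/6}.
$$
If $\psi$ solves (\ref{eig}) and $f=\rho^{1/6}\psi|_\Gamma$, then $\psi=\sigma Q^{-1}(\rho^{1/6}f\delta_\Gamma)$, and (\ref{green}) gives $f=\sigma Bf$. Conversely, suppose that $f\in L^2$ and $f=\sigma Bf$. By Young's inequality, $B$ maps $L^2$ to $L^6$ and $L^6$ to $L^\infty$. Thus $f$ is bounded, and the same formula for $\psi$ defines a solution of (\ref{eig}). So the eigenvalues of $\gamma$ are the reciprocals of the nonzero eigenvalues of $B$, with the same multiplicities.

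Write $B=\sum_{k\ge0}B_k$, where $B_k$ is the part of the kernel on which $2^{-k-1}<|\sin(\beta-\alpha)|\le2^{-k}$. The operator norm of $B_k$ is $O(2^{-k/2})$, by Schur's test, and its Hilbert--Schmidt norm is $O(1)$. Its norm in the third Schatten class is therefore $O(2^{-k/6})$, and the series converges in that class. In particular, $\sum|\sigma_j|^{-3}<\infty$, so the eigenvalues form a discrete set.

The partial sums of the series have bounded kernels, so the trace of their $n$th power is the integral of the cyclic product of $n$ kernels. Dominated convergence now gives (\ref{tr}) for $\lambda=1$. Dilation by $\sqrt\lambda$ multiplies $\A$ by $\lambda$ and $a$ by $\lambda^{n/6}$, which gives the general case.

In the affine arc length parameter $u$, one has $du=\rho^{2/3}d\theta$ and $|\gamma_u|=\rho^{1/3}$. Hence
$$
|a|\,d\theta=\prod_j\bigl|8\pi[\gamma_u(u_j),\gamma_u(u_{j+1})]\bigr|^{-1/2}du_j ,
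$$
and the argument of $a$ is determined by the signs of these brackets. An affine map of determinant $1$ therefore preserves (\ref{tr}). One of determinant $-1$ conjugates it, and so also preserves it, since $\zeta_n$ is real. The power sums of orders $n\ge3$ are the Taylor coefficients of $\sum_j\sigma_j^{-2}/(\sigma_j-z)$, so they determine the eigenvalues with their multiplicities.
\proofend

Let $\nu$ be the push-forward of the finite measure $a\,d\theta$ by $\A$. By (\ref{tr}), $\zeta_n(\lambda)=\lambda^{n/6}\hat\nu(\lambda)$. Thus $W_n$ is tempered, and
\begin{equation} \label{conv}
W_n=K*\nu,\qquad K(t)=\int_0^\infty\lambda^{n/6}e^{it\lambda}d\lambda={\rm const}\cdot(t+i0)^{-1-n/6}.
\end{equation}

\begin{proposition} \label{local}
Let $t_0>0$ and $t_0\notin\Sp_{n-1}$. The set $M\subset U_+$ of closed trajectories with $n$ links and area $t_0$ is compact, possibly empty. Let $\chi\in C_0^\infty(U_+)$ be nonnegative and equal to $1$ near $M$, and let $\mu$ be the push-forward of $\chi|a|\,d\theta$ by $\A$. Then $W_n$ is singular at $t_0$ if and only if $\mu$ is.
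\end{proposition}

The difficulty lies at the boundary of $U$, where consecutive sides merge or vertices go to infinity. We treat both degenerations with one metric. Put
$$
s_j={\rm dist}_\T(\tau_j,0),\qquad r=\min_j{\rm dist}_\T(\tau_j,\pi),
$$
and, for a tangent vector $v$ at $\theta\in U$, put
$$
\|v\|_\theta^2=\frac{|v|^2}{r^3}+\sum_j\frac{(v_{j+1}-v_j)^2}{s_j^2}.
$$
We write $\|d\A\|$ for the dual norm of the differential.

\begin{lemma} \label{parts}
Let $I\subset\R$ be open and $\chi\in C_0^\infty(U)$. Suppose that $\|d\A\|$ is bounded away from zero on $\A^{-1}(I)\cap{\rm supp}(1-\chi)$. Then, on $I$, the push-forward of $(1-\chi)a\,d\theta$ has a smooth density, all of whose derivatives are integrable.
\end{lemma}

\proof
Fix a small $\eps>0$. If $\|v\|_\theta\le\eps$, then $\theta+v\in U$, and the values of $r$ and $s_j$ at $\theta$ and at $\theta+v$ differ by a factor of at most $2$. Thus the metric is slowly varying. By \cite[Theorem 1.4.10]{Ho}, whose construction is local and applies on the torus, $U$ has a cover of bounded multiplicity by balls
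$$
D_i=\{\theta^i+v:\ \|v\|_{\theta^i}<\eps\}
$$
with a subordinate partition of unity $\varphi_i$. In linear coordinates orthonormal for $\|\cdot\|_{\theta^i}$, the derivatives of $\varphi_i$ of each order are bounded uniformly in $i$.

We work in these coordinates, and all bounds are uniform in $i$. On $D_i$, the function $|a|$ is comparable to $|a(\theta^i)|$. Since $|\sin\tau_j|\ge\frac2\pi\min(s_j,r)$, each derivative of $a_i=\varphi_i(1-\chi)a$ is $O(|a(\theta^i)|)$. The derivatives of $\A$ of order $k$ with respect to $\theta$ are $O(r^{-k-1})$. In the new coordinates they are $O(r^{k/2-1})$, which is bounded for $k\ge2$.

It follows that the field $Y=\nabla\A/|\nabla\A|^2$ is bounded, with all its derivatives, on $\A^{-1}(I)\cap{\rm supp}\,a_i$. For $f\in C_0^\infty(I)$, integration by parts gives
$$
\left|\int f^{(k)}(\A)\,a_i\,d\theta\right|=\left|\int f(\A)\,(Y^*)^ka_i\,d\theta\right|\le C_k\sup|f|\int_{D_i}|a|\,d\theta .
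$$
Summing over $i$, we see that every derivative of the push-forward is a finite measure on $I$.
\proofend

It remains to describe the sequences in $U$ along which $\|d\A\|\to0$. In the next two lemmas we pass to subsequences freely, and we assume that $\theta$ converges in $\T^n$.

\begin{lemma} \label{far}
If $\|d\A\|\to0$ and $r\to0$, then $\A\to0$.
\end{lemma}

\proof
For each term of the sequence, place the origin midway between $\gamma(\theta_1)$ and $\gamma(\theta_1+\pi)$. The origin stays inside $\gamma$, so our estimates remain uniform. We now have
$$
h(\theta_1)=h(\theta_1+\pi)=:b,\qquad h'(\theta_1)=h'(\theta_1+\pi)=:c,
$$
with $b$ bounded away from zero.

We may assume that $r={\rm dist}_\T(\tau_j,\pi)$ for a fixed $j$. By (\ref{pole}), $|P_i|=O(1/r)$ for all $i$, and $|P_j|$ is comparable to $1/r$. For $l\ne j$, let $v$ have entries $1$ in the cyclic positions $j+1,\dots,l$ and $0$ elsewhere. Then $\|v\|_\theta=O(r^{-3/2}+s_l^{-1})$. Summing (\ref{grad}), we get $2\,d\A(v)=|P_j|^2-|P_l|^2+O(1/r)$. Therefore
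\begin{equation} \label{balance}
|P_j|^2-|P_l|^2=o(r^{-3/2}+s_l^{-1}).
\end{equation}
Call an index $l$ {\it long} if $\tau_l\to\pi$, and {\it short} otherwise. For a short index, $P_l$ is bounded, and (\ref{balance}) forces $s_l=o(r^2)$. For a long one, $|P_l|^2=|P_j|^2+o(r^{-3/2})$.

In particular, $\theta_i\equiv\theta_1+x_i$ modulo $\pi$, with real $x_i\to0$ and $x_1=0$. Put $\eta_i=x_{i+1}-x_i$. For short $i$, we have $\eta_i=o(r^2)$. For long $i$, formula (\ref{pole}) shows that $|\eta_i|/r\to1$. Hence $x_i=O(r)$ and $h(\theta_i)=b+cx_i+O(r^2)$ for all $i$. Using (\ref{pole}) again, we get $|P_i|^2=4b^2/\eta_i^2+O(1/r)$ for long $i$, and so
$$
\eta_i=\epsilon_ir+o(r^{3/2}),\qquad\epsilon_i=\pm1 .
$$

Let $\sum'$ denote summation over the long indices. The sum of all $\eta_i$ is zero, so $\sum'\eta_i=o(r^2)$, and eventually $\sum'\epsilon_i=0$. The short indices contribute $o(1)$ to $\A$, and (\ref{pole}) gives
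$$
\A=-2b^2\,{\sum}'\frac1{\eta_i}-2bc\,{\sum}'\frac{x_i+x_{i+1}}{\eta_i}+o(1).
$$
The first sum tends to zero, by the identity
$$
\frac1{\eta_i}=\frac{2\epsilon_i}{r}-\frac{\eta_i}{r^2}+\frac{(\eta_i-\epsilon_ir)^2}{r^2\eta_i}.
$$
The terms of the second sum are
$$
\frac{x_{i+1}^2-x_i^2}{\eta_i^2}=\frac{x_{i+1}^2-x_i^2}{r^2}+o(1).
$$
The fractions on the right, taken over all indices, add up to zero, and those with short $i$ tend to zero. So the second sum tends to zero as well.
\proofend

\begin{lemma} \label{near}
If $\|d\A\|\to0$ and $\A\to t_0>0$, then either $t_0\in\Sp_{n-1}$, or the limit of $\theta$ is a closed trajectory with $n$ links and area $t_0$.
\end{lemma}

\proof
By Lemma \ref{far}, $r$ is bounded away from zero. Hence $\A$ is smooth near the limit point $\theta^0$. Let $v$ be a vector such that $v_j=v_{j+1}$ whenever $\theta^0_j=\theta^0_{j+1}$. Its norm stays bounded along the sequence, so $d\A(v)=0$ at $\theta^0$.

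Merge the equal consecutive entries of $\theta^0$. Since $S(\alpha,\alpha)=0$, we obtain a critical point $(\theta_1,\dots,\theta_m)$ of the area function in $m\le n$ variables, with value $t_0$ and with all $\sin\tau_j\ne0$. By (\ref{grad}), there are two possibilities for each $j$. Either $\gamma(\theta_j)$ is the midpoint of $P_{j-1}P_j$, or $P_{j-1}=P_j$. In the second case $\theta_{j+1}=\theta_{j-1}$, because only two tangent lines pass through an exterior point.

Let $\alpha_k$, $k\in\Z$, be the successive tangency parameters along the $T$-orbit of $P_1$, so that $T^kP_1=P(\alpha_k,\alpha_{k+1})$. By induction on $j$, we have $\theta_j=\alpha_{k_j}$, where $k_{j+1}-k_j={\rm sgn}\sin\tau_j$. Put $d=k_{m+1}-k_1$. Then $|d|\le m$ and $T^dP_1=P_{m+1}=P_1$.

Since $S$ is antisymmetric, opposite steps of the walk $k_j$ cancel in $\A$. Thus $t_0$ equals ${\rm sgn}\,d$ times the area of a closed trajectory with $|d|$ links, and so $d>0$. If $d<n$, then $t_0\in\Sp_{n-1}$. If $d=n$, then nothing was merged and every step is forward, so $\theta^0$ is itself a closed trajectory.
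\proofend

We return to Proposition \ref{local}. Lemma \ref{near} shows that $M$ is compact, and that the hypothesis of Lemma \ref{parts} holds for a small interval $I$ about $t_0$. On $U_+$ we have $a=e^{i\pi n/4}|a|$. Hence $\nu-e^{i\pi n/4}\mu$ is smooth near $t_0$.

Outside any neighborhood of $0$, the kernel $K$ in (\ref{conv}) is smooth with bounded derivatives. So convolution with $K$ does not enlarge the singular support of a finite measure. Thus $W_n-e^{i\pi n/4}K*\mu$ is smooth near $t_0$, and $W_n$ is smooth there if $\mu$ is. Conversely, since $\mu$ is real,
$$
{\rm Re}\,(K*\mu)=\pi\,|d/dt|^{n/6}\mu .
$$
The operator on the right is elliptic, so $\mu$ is smooth wherever $K*\mu$ is. Proposition \ref{local} follows.
\proofend

If $t_0>0$ and $t_0\notin\Sp_n$, then $M$ is empty and we may take $\chi=0$. Also $W_n(-t)=\overline{W_n(t)}$, because $\zeta_n$ is real. This proves (i).

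For (ii) we use a positivity argument, similar to the one for polygons of extremal perimeter in \cite{M-M}. Cutting off a corner by a tangent line shows that $A_3>A_4>\dots$ Consider a closed trajectory with at most $n$ links. The half-planes that contain $\gamma$ and are bounded by the lines of the links intersect in a circumscribed polygon $\Pi$ with at most $n$ sides. The trajectory avoids the interior of $\Pi$ and winds monotonically, say $k$ times, about any point inside $\gamma$. In polar coordinates one sees that its area is at least $k\,{\rm area}(\Pi)\ge A_n$. The area equals $A_n$ only if the trajectory is a minimal circumscribed $n$-gon, traversed once.

By (i), $W_n$ is therefore smooth on $(0,A_n)$. Moreover, Proposition \ref{local} applies to $t_0=A_n$, and by (\ref{grad}) the set $M$ consists of all minimal circumscribed $n$-gons. Choose $\chi$ supported in the open set of convex circumscribed $n$-gons. Then $\mu$ vanishes to the left of $A_n$. Near a point $\theta^0\in M$ we have $\A\le A_n+C|\theta-\theta^0|^2$, so
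$$
\mu([A_n,A_n+\eps])\ge C'\eps^{n/2},\qquad C'>0,
$$
for small $\eps$. A smooth density that vanishes to the left of $A_n$ is flat at $A_n$, and cannot satisfy this bound. This proves (ii).

For (iii) we need an analog of the generic properties of ordinary billiards in \cite{P-S}, and we prove it by the same method.

\begin{lemma} \label{generic}
For a residual set of ovals, every closed trajectory is a nondegenerate critical point of $\A$, and two closed trajectories of equal area differ only by the choice of the initial vertex.
\end{lemma}

\proof
We use the multijet transversality theorem \cite[Chapter II, Theorem 4.13]{G-G} in the following form. Consider the space of $2$-jets of functions on $\T$ at $m$ distinct points, and countably many submanifolds of codimension greater than $m$ in it. Then the multijets of a residual set of functions $h$ avoid these submanifolds.

Take one primitive closed trajectory, or two different ones, and let $m$ be the total number of distinct tangency points. There are countably many patterns in which the links can visit these points; fix one. Write $h_j=h(\theta_j)$. By (\ref{coord}), the midpoint condition for a link reads
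\begin{equation} \label{mid}
2h'(\theta_j)=\frac{h_{j+1}-h_j\cos\tau_j}{\sin\tau_j}+\frac{h_j\cos\tau_{j-1}-h_{j-1}}{\sin\tau_{j-1}}.
\end{equation}
Choose one link at each tangency point, and work in the open set where all $\sin\tau_j>0$ and all $L_j>0$. The $m$ equations (\ref{mid}) define an analytic submanifold $Z$ of codimension $m$. The tangency parameters and the values of $h$ and $h''$ are coordinates on $Z$. It suffices to show that each unwanted event imposes an analytic equation that holds on no open subset of $Z$. Indeed, the solutions of such an equation form a countable union of submanifolds of positive codimension.

Suppose first that two different links have the same tangency parameter $\alpha$. The links that follow them have distinct parameters in $(\alpha,\alpha+\pi)$, and those that precede them have parameters in $(\alpha-\pi,\alpha)$. Equating the two right hand sides of (\ref{mid}), we get a nontrivial linear equation in the values of $h$. So we may assume that all tangency points are distinct.

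The area of a trajectory is a quadratic form in its values of $h$. This form is nonzero, since it is positive when all $h_j=1$. Two different primitive trajectories involve disjoint sets of variables. Hence equality of the areas of any two of their iterates is a nontrivial equation.

Finally, consider the Hessian of $\A$ at the $q$th iterate of a primitive trajectory. The variable $h''(\theta_j)$ appears only on the diagonal, with coefficient $\partial\A/\partial h_j=L_j$. The determinant is thus a polynomial in the values of $h''$ with top degree term $\prod_j(L_jh''(\theta_j))^q$. Its vanishing is again a nontrivial equation.
\proofend

Let $\gamma$ be as in Lemma \ref{generic}. Consider a closed trajectory $\theta^0$ with $n$ links, least period $n_0$, area $t_0$ and Morse index $\kappa$. Proposition \ref{local} applies, and $M$ consists of the $n_0$ cyclic shifts of $\theta^0$. Choose $\chi$ so that its support contains no other critical point; then $\mu$ is smooth away from $t_0$. Cyclic shifts preserve $\A$ and $a$, so the stationary phase formula gives
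\begin{equation} \label{stat}
\lambda^{n/6}e^{i\pi n/4}\hat\mu(\lambda)=
\frac{n_0\,i^\kappa\,(2\pi)^{n/2}\,|a(\theta^0)|}{|\det{\rm Hess}\,\A(\theta^0)|^{1/2}}\,
\lambda^{-n/3}e^{-i\lambda t_0}\left(1+O(\lambda^{-1})\right).
\end{equation}
This is not rapidly decreasing, so $\mu$ is singular at $t_0$. This proves (iii) and completes the proof of Theorem \ref{main}.
\proofend

\begin{remark}
{\rm One has $|\partial^2S/\partial\alpha\partial\beta|=|P-\gamma(\alpha)|\,|P-\gamma(\beta)|/|\sin\tau|$. By the formula of MacKay and Meiss \cite{Mc-M}, $|\det{\rm Hess}\,\A|$ equals $|\det({\rm Id}-dT^n)|$ times the product of these quantities along the trajectory. The coefficient in (\ref{stat}) therefore takes the usual form of a trace formula:
$$
\frac{n_0\,i^\kappa}{|\det({\rm Id}-dT^n)|^{1/2}}\prod_{j=1}^n\frac{\rho(\theta^0_j)^{1/3}}{L_j},
$$
where $L_j$ are the lengths of the links.
}
\end{remark}

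Part (ii) holds for every oval. It turns the asymptotic invariants of the numbers $A_n$ into spectral invariants. These invariants were obtained in \cite{Ta} by the method of interpolating Hamiltonians, and were used there to characterize ellipses.

\begin{corollary} \label{ellipse}
The singular supports of the $W_n$ determine the area $A$ and the affine length $\ell$ of $\gamma$. If they are the same as for an ellipse, then $\gamma$ is an ellipse of the same area.
\end{corollary}

\proof
The singular supports determine the numbers $A_n$, and
$$
A_n=A+\frac{\ell^3}{24n^2}+o\left(\frac1{n^2}\right),
$$
see \cite{M-V,Ta}. The affine isoperimetric inequality \cite{Bl} states that $\ell^3\le8\pi^2A$, with equality exactly for ellipses.
\proofend

The dilates can be combined into one problem, at the cost of an auxiliary variable and of complex eigenvalues. Let $N=-d^2/dy^2+y$ on $y>0$, with the Dirichlet condition. Its eigenvalues $\lambda_k$ are the absolute values of the zeros of the Airy function, and $\lambda_{k+1}-\lambda_k\sim\pi\lambda_k^{-1/2}$. Consider the eigenvalue problem
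\begin{equation} \label{one}
\left(\frac{\partial^2}{\partial p^2}-p^2N^2+2iN\frac{\partial}{\partial\theta}\right)\Psi=(\Lambda-iN)\,\rho^{1/3}\Psi\,\delta_\Gamma ,
\end{equation}
where $\Psi$ is a bounded continuous function on the cylinder with values in the domain of $N^2$.

\begin{corollary} \label{single}
The eigenvalues $\Lambda$ of (\ref{one}) form a discrete subset of $\C$. Together with their multiplicities, they determine every $W_n$ up to a smooth function. In particular, they determine the numbers $A_n$ for every oval, and the whole area spectrum for a generic one.
\end{corollary}

\proof
Expand $\Psi$ in the eigenfunctions of $N$. In the variable $\sqrt{\lambda_k}\,p$, the $k$th component solves (\ref{eig}) for the oval $\sqrt{\lambda_k}\,\gamma$. Hence the eigenvalues are
$$
\Lambda=-2\lambda_k^{2/3}\sigma_j(\lambda_k)+i\lambda_k .
$$
They form a discrete set and determine the numbers $\hat\nu(\lambda_k)$.

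Since $\A=O(1/r)$, Lemma \ref{far} shows that $\|d\A\|$ is bounded away from zero where $|\A|$ is large. By Lemma \ref{parts}, $\nu$ is the sum of a compactly supported measure and a function with rapidly decreasing Fourier transform.

Suppose that two ovals have the same eigenvalues $\Lambda$. Up to a rapidly decreasing term, the difference of their functions $\hat\nu$ is a function $F$ with bounded derivatives of all orders, and the values $F(\lambda_k)$ decrease rapidly. Lagrange interpolation at $m$ consecutive points $\lambda_k$ near $\lambda$ gives $F(\lambda)=O(\lambda^{-m/2})$ as $\lambda\to+\infty$, for every $m$. So the two distributions $W_n$ differ by a smooth function.
\proofend

\end{document}
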